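\documentclass[11pt,letterpaper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of sharp arithmetic localization]
{A short proof of sharp arithmetic localization beyond transversality}
\author{Claude}
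\date{Autonomous unpublished manuscript}

\begin{abstract}
Jitomirskaya, Levi and Stoiber showed that quasiperiodic Schr\"odinger
operators with a bounded, non-constant, $C^1$ monotone sampling function
change spectral type exactly at $L(E)=\beta(\alpha)$. We give a short
self-contained proof. Localization, for every phase and at the rate
$L(E)-\beta(\alpha)$, holds because a generalized eigenfunction cannot have
two distant peaks, and this follows from one pigeonhole estimate. An
invariant direction field replaces the combinatorics of return words. We also
recover their non-monotone examples, and remove their hypothesis on the
location of discontinuities from the almost sure transition.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the spectral type of the operators
\[
 (H(x)\psi)(m)=\psi(m-1)+\psi(m+1)+f(x+m\alpha)\psi(m)
\]
on $\ell^2(\Z)$. The frequency $\alpha$ is irrational, $x\in\R$ is the phase,
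and the sampling function $f$ has period one. We call $f$ \emph{monotone} if
it is nondecreasing on $[0,1)$.

To prove localization one has to show that a box rarely has an eigenvalue
very near a given energy. If $f(y)-f(x)\ge\gamma(y-x)$ for $0\le x<y<1$, with
$\gamma>0$, then box eigenvalues move with the phase at speed at least
$\gamma$. This \emph{anti-Lipschitz} property led to localization for
Diophantine frequencies in \cite{JK1,Kach} and for some Liouville frequencies
in \cite{KZ}. Jitomirskaya and Kachkovskiy \cite{JK2,JK3} then found the
exact threshold. As for the almost Mathieu operator \cite{AYZ,JL}, it compares
the Lyapunov exponent $L(E)$ with
\[
 \beta=\beta(\alpha)=\limsup_{k\to\infty}\frac{\log q_{k+1}}{q_k},
\]
where $q_k$ are the continued fraction denominators of $\alpha$. Recently
Jitomirskaya, Levi and Stoiber showed that the threshold is the same when $f$
has flat pieces.

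\begin{theorem}[{\cite[Theorem 1.1]{JLS}}]\label{thm:main}
Let $\alpha$ be irrational, and let $f$ be bounded, monotone, non-constant
and $C^1$ on $[0,1)$.
\begin{enumerate}
\item[(i)] For every $x$, the spectrum of $H(x)$ in $\{E:L(E)>\beta\}$ is pure
point, and every eigenfunction with energy $E$ in this set satisfies
\begin{equation}\label{eq:decay}
 \limsup_{|m|\to\infty}\frac{\log|\psi(m)|}{|m|}\le-(L(E)-\beta).
\end{equation}
\item[(ii)] For almost every $x$, the spectrum of $H(x)$ in
$\{E:0<L(E)<\beta\}$ is purely singular continuous.
\end{enumerate}
\end{theorem}

Our purpose is to give a short and complete proof of this theorem.

\begin{remark}
\begin{enumerate}
\item The proof in \cite{JLS} has two long parts. One is a unique
continuation principle, obtained by a reduction to step functions and an
induction on return words. The other rederives the large deviation estimates
of \cite{JK2}, and then takes from that paper a block expansion and five
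regularity lemmas for different arithmetic regimes. The long-range results of
\cite{Cao} also follow the scheme of \cite{JK2}. We replace both parts.
\item No result of \cite{JLS,JK2,JK3} is used below. Apart from elementary
facts, we quote only Schnol's theorem, the Thouless formula and the
Ishii--Pastur theorem.
\end{enumerate}
\end{remark}

The same proof allows small negative slopes.

\begin{theorem}[{\cite[Theorem 1.3]{JLS}}]\label{thm:pert}
For $f$ and $\alpha$ as in Theorem~\ref{thm:main} there is $\eta>0$ such that
\textup{(i)} and \textup{(ii)} hold for $f+g$ whenever $g\in C^1([0,1))$ and
$|g'|<\eta$.
\end{theorem}

It also needs no continuity.

\begin{theorem}\label{thm:rough}
Let $\alpha$ be irrational. Let $f$ be bounded and monotone, with
$f'\ge\gamma_0>0$ almost everywhere on some interval. Then \textup{(i)} and
\textup{(ii)} hold, except that \eqref{eq:decay} is asserted only for $E$
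outside a finite set $\mathcal E$, which does not depend on $x$. For almost
every $x$ this set contains no eigenvalue of $H(x)$. It is empty if $f$ has
finitely many discontinuities on $\T=\R/\Z$ and no two of them lie on one
$\alpha$-orbit.
\end{theorem}

Theorem~\ref{thm:main} is the special case in which the only discontinuity is
at $0$. Theorem~\ref{thm:rough} also contains \cite[Theorem 1.4]{JLS}, and
shows that for almost every phase neither piecewise absolute continuity nor
the orbit condition is needed there. We do not treat unbounded $f$, which the
abstract criterion of \cite{JLS} permits.

\medskip

We now outline the proof. Let $H_n(y)$ be the Dirichlet restriction of $H(y)$
to $\{0,\dots,n-1\}$, with eigenvalues $E_1(y)<\dots<E_n(y)$. Put
$E_i=-\infty$ for $i\le0$ and $E_i=+\infty$ for $i>n$. Following
\cite{JK1,Kach,JK2}, we raise the index by one each time a sampling point
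passes an integer:
\begin{equation}\label{eq:branches}
 J(y)=\sum_{j=0}^{n-1}\lfloor y+j\alpha\rfloor,\qquad
 \Lambda_i(y)=E_{i+J(y)}(y)\qquad(i\in\Z,\ y\in\R).
\end{equation}
We use a version of the conditions $\cA_1$, $\cA_2$ of \cite{JLS} in which
the slope is bounded below only near one energy.
\begin{itemize}
\item[$\cA(E)$] There are $\gamma,\delta>0$ such that, for all large $n$,
every $\Lambda_i$ is nondecreasing on $\R$, and $\Lambda_i'(y)\ge\gamma$ for
almost every $y$ with $|\Lambda_i(y)-E|<\delta$.
\end{itemize}

\begin{proposition}\label{prop:main}
Let $f$ have bounded variation on $\T$. If $\cA(E)$ holds and $L(E)>\beta$,
then for every $x$, every polynomially bounded solution of $H(x)\psi=E\psi$
satisfies \eqref{eq:decay}.
\end{proposition}

Here is the idea. Fix $c<L(E)-\beta$, and call a site a \emph{peak} if $\psi$
grows away from it at exponential rate at most $c$. If there are finitely many
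peaks, then $\psi$ decays at rate $c$. So it suffices to exclude two distant
peaks, and this involves a single denominator $q$. The branches
\eqref{eq:branches} cross the level $E$ exactly $n$ times per period. Among
$q$ disjoint arcs, many therefore contain no crossing if $n$ is a little less
than $q$, and many contain at most one if $n$ is a little less than $2q$. The
first fact forces the distance between the peaks to be close to a multiple of
$q$. The second fact rules this out.

The Hellmann--Feynman formula gives $\cA(E)$ unless, for a dense set of
phases, some solution at energy $E$ vanishes at every visit to an interval
where $f'\ge\gamma_0$. Such energies are roots of one polynomial, so there are
finitely many. This already proves the transition for almost every phase. To
exclude them altogether, we follow the direction of the vanishing solution as
the phase increases. Computed from the left it turns one way, and computed
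from the right it turns the other way. It is therefore constant, which is
impossible.

Several ingredients are borrowed. The transfer of mass to sites of positive
slope, combined with the Hellmann--Feynman formula, is the idea of \cite{JLS}.
From \cite{JK2} we take the crossing points, the estimate of determinants by
the Thouless formula, and the idea of changing the box length to create room.
Playing a box at the origin against a distant one goes back to work on the
almost Mathieu operator \cite{Jit}, as does the treatment of non-resonant
sites before resonant ones \cite{AJ,JL}. Zero counting is used for analytic
potentials in \cite{Han}. Maximizing against an exponential weight is a
standard device, and peaks are relatives of the local maxima of \cite{JL}.
Part (ii) is Gordon's argument \cite{Gor} in the sharp form of \cite{AYZ,JK3}.
What is new is the two-peak argument, the single regularity lemma behind it,
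and the treatment of unique continuation. They remove the need for
discrepancy estimates, interpolation, block expansions and return words, and
for any distinction between Diophantine and Liouville scales.

Section~\ref{sec:setting} collects preliminaries and states the regularity
lemma. Section~\ref{sec:loc} proves Proposition~\ref{prop:main}.
Section~\ref{sec:branches} verifies $\cA(E)$ and deduces the theorems. The
regularity lemma is proved in Appendix~\ref{app:det}, and the Gordon argument
is given in Appendix~\ref{app:gordon}.

\section{Setting and preliminaries}\label{sec:setting}

\subsection{Notation}
Outside Section~\ref{sec:branches}, $f$ is any real function of bounded
variation on $\T$. We write $\|y\|=\dist(y,\Z)$ and $\log^+=\max\{\log,0\}$.
When $k$ is understood, $q=q_k$ and $q'=q_{k+1}$. We use the standard bounds
\begin{equation}\label{eq:cf}
 \|j\alpha\|\ge\frac1{2q}\quad(0<|j|<q),\qquad
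 \frac1{2q'}<\|q\alpha\|<\frac1{q'}.
\end{equation}
Solutions of $H(x)\psi=E\psi$ are sequences on $\Z$, which we may take to be
real. The energy $E$ is usually fixed and omitted from the notation. Constants
and $o(\cdot)$ terms may depend on $f$, $\alpha$ and $E$, but never on the
phase or the solution.

\subsection{Density of states and Lyapunov exponent}
Set
\[
 A(y)=\begin{pmatrix}E-f(y)&-1\\1&0\end{pmatrix},\qquad
 T_n(y)=A(y+(n-1)\alpha)\cdots A(y),\qquad K=\sup_y\log\|A(y)\|,
\]
with $T_0=I$. These matrices have determinant one, so each has the same norm
as its inverse. With $P_n(y)=\det(E-H_n(y))$, $P_0=1$ and $P_{-1}=0$,
\begin{equation}\label{eq:TP}
 T_n(y)=\begin{pmatrix}P_n(y)&-P_{n-1}(y+\alpha)\\
 P_{n-1}(y)&-P_{n-2}(y+\alpha)\end{pmatrix}\qquad(n\ge1).
\end{equation}
The Lyapunov exponent and the density of states measure $\nu$ are defined by
\[
 L=L(E)=\lim_{n\to\infty}\frac1n\int_0^1\log\|T_n(y)\|\,dy,\qquad
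 \int h\,d\nu=\int_0^1\langle e_0,h(H(y))e_0\rangle\,dy,
\]
where $(e_m)$ is the standard basis. Note that $0\le L\le K$. We quote three
classical theorems; see \cite{Ber}, \cite{CS} and \cite[Chapter 9]{CFKS}.
\begin{itemize}
\item \emph{Schnol.} For every $x$, the spectral measure of $H(x)$ is carried
by the energies that admit a nonzero polynomially bounded solution.
\item \emph{Thouless.} For every $E\in\R$, $L(E)=\int\log|t-E|\,d\nu(t)$.
\item \emph{Ishii--Pastur.} For almost every $x$, the absolutely continuous
part of the spectral measure of $H(x)$ gives no weight to $\{E:L(E)>0\}$.
\end{itemize}

For $\sigma>0$ let $h_\sigma(t)=\log\max\{|t-E|,\sigma\}$. By the Thouless
formula, $\int h_\sigma\,d\nu$ decreases to $L$ as $\sigma\downarrow0$. The
next lemma is well known.

\begin{lemma}\label{lem:uniform}
For each $\sigma>0$, $\frac1n\sum_{i=1}^nh_\sigma(E_i(y))\to\int
h_\sigma\,d\nu$ uniformly in $y$. Moreover, as $N\to\infty$,
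\begin{equation}\label{eq:upper}
 \log\|T_n(y)\|\le nL+o(N)\qquad\text{uniformly in $y$ and $0\le n\le N$.}
\end{equation}
\end{lemma}

\begin{proof}
By the Weierstrass theorem it suffices to prove the first claim for a
polynomial $h$ in place of $h_\sigma$. The function
$F(y)=\langle e_0,h(H(y))e_0\rangle$ is a polynomial in finitely many
translates of $f$, so it is Riemann integrable. The $j$-th diagonal entry of
$h(H_n(y))$ equals $F(y+j\alpha)$ for all but a bounded number of $j$. Hence
$\frac1n\tr h(H_n(y))\to\int_0^1F$ uniformly, by Weyl's equidistribution
theorem.

Since $\log|P_n(y)|\le\sum_ih_\sigma(E_i(y))$ for every $\sigma$, we get
$\log|P_n(y)|\le nL+o(n)$. Now \eqref{eq:TP} gives \eqref{eq:upper}.
\end{proof}

\subsection{A Poisson inequality}
Fix $x$ and a nonzero solution $\psi$. For integers $m$ and $a\le b$ put
\[
 \Psi(m)=\begin{pmatrix}\psi(m)\\\psi(m-1)\end{pmatrix},\qquad
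 u(m)=\log|\Psi(m)|,\qquad T(a,b)=T_{b-a}(x+a\alpha).
\]
Thus $T(a,b)\Psi(a)=\Psi(b)$. The \emph{defect} of the box $[a,b]$ is
\[
 D(a,b)=L\cdot(b-a)-\log\|T(a,b)\|.
\]
The function $u$ is $K$-Lipschitz, and $D$ is $2K$-Lipschitz in each endpoint.
We use the Poisson formula in the following form.

\begin{lemma}\label{lem:poisson}
If $a\le s\le b$ and $b-a\le N$, then for one of the endpoints $t\in\{a,b\}$,
\[
 u(s)\le u(t)-L|t-s|+D(a,b)+o(N).
\]
\end{lemma}

\begin{proof}
Choose unit vectors $v,v'$ with $|\det(T(a,b)v,v')|=\|T(a,b)\|$. Let
$w=T(a,s)v$ and $w'=T(s,b)^{-1}v'$. By Cramer's rule,
\[
 \det(w,w')\,\Psi(s)=\det(\Psi(s),w')\,w+\det(w,\Psi(s))\,w'.
\]
Transfer matrices preserve determinants, so this gives
\[
 \|T(a,b)\|\,|\Psi(s)|\le|\Psi(b)|\,\|T(a,s)\|+|\Psi(a)|\,\|T(s,b)\|.
\]
Bound the right side by twice its larger term and apply \eqref{eq:upper}.
\end{proof}

\subsection{The regularity lemma}
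Condition $\cA(E)$ enters the proof of Proposition~\ref{prop:main} only
through the following statement, which is proved in Appendix~\ref{app:det}.

\begin{lemma}\label{lem:regular}
Assume $\cA(E)$. There are positive numbers $\eps_k\to0$ with the following
property. For all large $k$, every $x$ and each $d\in\{1,2\}$, any $q$
consecutive integers include an integer $\rho$ such that
\[
 D\bigl(\rho+jq,\ \rho+(j+d)q\bigr)\le(d-1)\log q'+\eps_kq
\]
for all integers $j$ with $|j|\le q'/(8q)$, with at most $d-1$ exceptions.
\end{lemma}

\section{Proof of \texorpdfstring{Proposition~\ref{prop:main}}{the criterion}}
\label{sec:loc}

Let $\psi$ be a nonzero polynomially bounded solution, and fix
$0<c<L-\beta$. Call $s\in\Z$ a \emph{peak} if
\[
 u(t)\le u(s)+c|t-s|\qquad\text{for all }t\in\Z.
\]
For each $m$, the function $t\mapsto u(t)-c|t-m|$ tends to $-\infty$ as
$|t|\to\infty$, so it attains its maximum at some $s$. By the triangle
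inequality $s$ is a peak, and $u(m)\le u(s)-c|s-m|$. If there are finitely
many peaks, it follows that $u(m)+c|m|$ is bounded above. As $c<L-\beta$ is
arbitrary, this gives \eqref{eq:decay}. It therefore suffices to bound the
distance between two peaks.

All our estimates are uniform in the phase, so we may translate and assume
that the peaks are $0$ and $m>0$. Choose $k$ so that
\begin{equation}\label{eq:scale}
 q\le100m<q'.
\end{equation}
We derive a contradiction when $m$, and hence $k$, is large. Enlarge $\eps_k$
so that $\eps_kq$ also bounds the error in Lemma~\ref{lem:poisson} for $N=2q$.
That lemma shows that a peak $s\in[a,a+q]$ satisfies
\begin{equation}\label{eq:peakbox}
 (L-c)\dist(s,\{a,a+q\})\le D(a,a+q)+\eps_kq.
\end{equation}

\smallskip
\textbf{Step 1: boxes of length $q$.}
Let $\tau=\lceil\sqrt{\eps_k}\,q\rceil=o(q)$. Take $\rho\in[\tau-q,\tau)$ from
Lemma~\ref{lem:regular} with $d=1$. If $\rho\le-\tau$, then the peak $0$ lies
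in $[\rho,\rho+q]$ at distance at least $\tau$ from both ends. By
\eqref{eq:peakbox} this gives $(L-c)\tau\le2\eps_kq$, which is false for large
$k$. So $|\rho|<\tau$, and since $D$ is Lipschitz,
\begin{equation}\label{eq:goodboxes}
 D(jq,(j+1)q)\le o(q)\qquad\text{uniformly for }|j|\le q'/(8q).
\end{equation}
By \eqref{eq:scale}, the peak $m$ lies in one of these boxes. Hence
\eqref{eq:peakbox} gives
\[
 m=lq+o(q)\qquad\text{for some integer }l.
\]
Here $l\ge1$, because $m\ge q/100$. Then $q'>100m\ge50lq$, so the range
$|j|\le q'/(8q)$ includes all $j$ with $|j|\le l+1$.

\smallskip
\textbf{Step 2: boxes of length $2q$.}
Take a new $\rho\in[-3q/2,-q/2)$ from Lemma~\ref{lem:regular} with $d=2$. The
values $j=0$ and $j=l$ cannot both be exceptions. So for some $s\in\{0,lq\}$,
\begin{equation}\label{eq:double}
 D(s+\rho,\,s+\rho+2q)\le\log q'+\eps_kq\le\beta q+o(q).
\end{equation}
Apply Lemma~\ref{lem:poisson} at $s$ in this box. It produces an endpoint $t$,
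and $q/2\le|t-s|\le3q/2$. The site $t$ lies in a box $[jq,(j+1)q]$ with
$|j|\le l+1$. Apply the lemma again, at $t$ in that box, to obtain an endpoint
$t'\in q\Z$. By \eqref{eq:double} and \eqref{eq:goodboxes}, the two
inequalities add up to
\[
 u(s)\le u(t')-L\lambda+\beta q+o(q),\qquad\lambda=|t-s|+|t'-t|.
\]
If $t'=s$, then $\lambda=2|t-s|\ge q$. Otherwise $\lambda\ge|t'-s|\ge q$.

On the other hand, $s$ is within $o(q)$ of a peak and $u$ is Lipschitz, so
\[
 u(t')\le u(s)+c|t'-s|+o(q)\le u(s)+c\lambda+o(q).
\]
Together these give $(L-c)q\le(L-c)\lambda\le\beta q+o(q)$. For large $k$ this
contradicts $c<L-\beta$.\qed

\section{Anti-Lipschitz eigenvalue branches near a fixed energy}
\label{sec:branches}

In this section $f$ is bounded and monotone, and $f'\ge\gamma_0>0$ almost
everywhere on an open interval $G\subset(0,1)$. A site $j$ is \emph{good} for
the phase $y$ if $y+j\alpha\in G$ modulo one.

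\subsection{The Hellmann--Feynman formula}
For $y<y'$, the diagonal matrix $H_n(y')-H_n(y)$ has at most $r=J(y')-J(y)$
negative entries. The min-max principle gives $E_{i+r}(y')\ge E_i(y)$ for all
$i$. Hence every branch $\Lambda_i$ is nondecreasing.

The eigenvalues of $H_n(y)$ are simple, so they are smooth functions of its
diagonal entries. For almost every $y$, $f$ is differentiable at all the
points $y+j\alpha$. At such $y$, if $\phi$ is a real normalized eigenvector
for $E_i(y)$,
\begin{equation}\label{eq:HF}
 E_i'(y)=\sum_{j=0}^{n-1}\phi(j)^2f'(y+j\alpha)
 \ge\gamma_0\sum_{j\text{ good}}\phi(j)^2.
\end{equation}
To prove $\cA(E)$ it remains to bound the last sum from below when $E_i(y)$ is
near $E$.

\subsection{Mass transfer}
Let $\Omega$ be the set of phases whose orbit contains no discontinuity of
$f$. Its complement is countable.

\begin{definition}
The energy $E$ is \emph{exceptional} if, for every $y\in\Omega$, some nonzero
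solution of $H(y)\phi=E\phi$ vanishes at all good sites. The set of
exceptional energies is denoted by $\mathcal E$.
\end{definition}

By \eqref{eq:TP}, every solution satisfies, for $\ell\ge1$,
\begin{equation}\label{eq:twosites}
 \phi(a+\ell)=P_{\ell-1}(y+(a+1)\alpha)\,\phi(a+1)
 -P_{\ell-2}(y+(a+2)\alpha)\,\phi(a).
\end{equation}
Solutions that vanish at a given site are proportional. Hence $E$ is
exceptional if and only if
\begin{equation}\label{eq:exceptional}
 P_{\ell-1}(y+\alpha)=0\quad\text{for all $y\in\Omega\cap G$ and $\ell\ge1$
 with $y+\ell\alpha\in G$.}
\end{equation}
Such pairs $(y,\ell)$ exist, and each determinant is a monic polynomial in
$E$. So \emph{$\mathcal E$ is finite}.

The following lemma is a variant of \cite[Lemma 4.11]{JLS}.

\begin{lemma}\label{lem:mass}
Let $E\notin\mathcal E$. There are $\kappa,\delta>0$ and $n_0$ with the
following property. Form $H_n(y)$ from $f+g$, where $\sup|g|\le\delta$,
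$n\ge n_0$ and $y\in\R$. Then every real normalized eigenvector $\phi$ with
eigenvalue in $(E-\delta,E+\delta)$ satisfies
$\sum_{j\text{ good}}\phi(j)^2\ge\kappa$.
\end{lemma}

\begin{proof}
Choose a pair $(y_0,\ell)$ for which \eqref{eq:exceptional} fails. Since $f$
is continuous along the orbit of $y_0$, there are an open arc $U\ni y_0$ and
$\delta>0$ with two properties. First, $U$ and $U+\ell\alpha$ lie in $G$.
Second, $|P_{\ell-1}(\,\cdot+\alpha)|$ is bounded away from zero on $U$,
uniformly over the sampling functions $f+g$ and the energies in the statement.
By minimality there is $R$ such that any $R$ consecutive points of an orbit
meet $U$. Set $n_0=R+\ell$.

Given $0\le j<n$, choose $a\in[0,n-1-\ell]$ with $y+a\alpha\in U$ and
$|a-j|\le n_0$. The sites $a$ and $a+\ell$ are good. By \eqref{eq:twosites},
$|\phi(a+1)|\le C(|\phi(a)|+|\phi(a+\ell)|)$. Iterating the eigenvalue
equation at most $n_0$ times gives
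\[
 \phi(j)^2\le C'\bigl(\phi(a)^2+\phi(a+\ell)^2\bigr).
\]
Each $a$ is chosen for at most $2n_0+1$ sites $j$. Summing over $j$ proves the
lemma.
\end{proof}

With $g=0$, the lemma and \eqref{eq:HF} show that \emph{$\cA(E)$ holds for
every $E\notin\mathcal E$}.

\subsection{Absence of exceptional energies}

\begin{lemma}\label{lem:uc}
If $f$ has finitely many discontinuities on $\T$, no two on one
$\alpha$-orbit, then $\mathcal E$ is empty.
\end{lemma}

\begin{proof}
Suppose that $E\in\mathcal E$. For $y\in\Omega$, let
$\xi(y)\in\mathbb{RP}^1$ be the direction of $(\phi(0),\phi(-1))$, where
$\phi$ is a nonzero solution that vanishes at the good sites. Then
$A(y)\xi(y)=\xi(y+\alpha)$. On $G$ we have $\xi=\xi_0$, the direction of
$(0,1)$.

There is $R$ such that every $y_0\in\T$ has good sites $a,b$ with
$-R\le a<0<b\le R$. They remain good for nearby phases. Thus, for
$y\in\Omega$ near $y_0$,
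\begin{equation}\label{eq:leftright}
 \xi(y)=A(y-\alpha)\cdots A(y+a\alpha)\,\xi_0
 =A(y)^{-1}\cdots A(y+(b-1)\alpha)^{-1}\xi_0.
\end{equation}
The two products involve disjoint sets of sites, and the orbit of $y_0$
contains at most one discontinuity. So at least one product is continuous at
$y_0$. As $y_0$ is arbitrary, $\xi$ extends continuously to $\T$.

For all but finitely many $y_0$, the functions $y\mapsto f(y+j\alpha)$ with
$|j|\le R$ are continuous and nondecreasing near $y_0$. If
$A=\left(\begin{smallmatrix}E-v&-1\\1&0\end{smallmatrix}\right)$ and
$w=(w_1,w_2)$, then
\[
 \det\bigl(Aw,\partial_v(Aw)\bigr)=w_1^2\ge0,\qquad
 \det\bigl(A^{-1}w,\partial_v(A^{-1}w)\bigr)=-w_2^2\le0.
\]
Moreover, all factors in \eqref{eq:leftright} preserve orientation. So, as in
Sturm's comparison theorem, the angle of the first expression in
\eqref{eq:leftright} is nondecreasing near $y_0$, and the angle of the second
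is nonincreasing. Hence $\xi$ is constant near $y_0$.

A continuous function on $\T$ that is locally constant off a finite set is
constant. Therefore $\xi\equiv\xi_0$ and $A(y)\xi_0=\xi_0$. But $A(y)$ maps
$(0,1)$ to $(-1,0)$, a contradiction.
\end{proof}

\begin{remark}
For a step function, both products in \eqref{eq:leftright} are locally
constant off a finite set, whether or not the function is monotone. So the
same proof shows that the return words of \cite[Theorem 4.15]{JLS} have no
common Dirichlet eigenvalue.
\end{remark}

\subsection{Proofs of the theorems}
All the sampling functions in question have bounded variation. Thus (ii)
follows in each case from the Ishii--Pastur theorem and
Lemma~\ref{lem:gordon}. We prove the remaining assertions.

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:rough}]
Fix $x$. If $L(E)>\beta$ and $E\notin\mathcal E$, then
Proposition~\ref{prop:main} applies. Every polynomially bounded solution then
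satisfies \eqref{eq:decay} and lies in $\ell^2(\Z)$. By Schnol's theorem, the
spectral measure on $\{L>\beta\}$ is carried by $\mathcal E$ and the
eigenvalues of $H(x)$. This is a countable set, so the measure is pure point
there.

The Thouless integral is finite, so $\nu$ has no atoms and
$\nu(\mathcal E)=0$. By the definition of $\nu$ and translation, for almost
every $x$ the spectral projection of $H(x)$ onto $\mathcal E$ annihilates
every $e_m$. For these $x$ there is no eigenvalue in $\mathcal E$.
Lemma~\ref{lem:uc} completes the proof of Theorem~\ref{thm:rough}.

In Theorem~\ref{thm:main}, $f'$ is continuous, nonnegative and not identically
zero, so $G$ exists. The only discontinuity is at $0$, so $\mathcal E$ is
empty.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pert}]
Adding a constant only shifts the energy, so assume $g(0)=0$. Then
$\sup|g|\le\eta$. The function $f$ has no exceptional energies. Cover
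$[-3-\sup|f|,\,3+\sup|f|]$ by finitely many of the intervals from
Lemma~\ref{lem:mass}. Take the least $\kappa$, the least $\delta$ and the
greatest $n_0$, and let $\eta=\min\{1,\delta,\kappa\gamma_0/2\}$. For
$n\ge n_0$, the lemma applies to every eigenvector of $H_n(y)$ formed from
$f+g$. The identity in \eqref{eq:HF} gives
\[
 E_i'(y)\ge\kappa\gamma_0-\eta\ge\kappa\gamma_0/2
\]
between the jumps of $J$, and $E_i$ is right-continuous. At a jump, $J$
increases by one and $H_n$ changes by a matrix of rank at most one, so
$E_{i+1}(y)\ge E_i(y-0)$. Hence the branches are nondecreasing, and $f+g$
satisfies $\cA(E)$ for every $E$. Proposition~\ref{prop:main} and Schnol's
theorem give (i).
\end{proof}

\appendix

\section{Determinant estimates and the regularity lemma}\label{app:det}

Assume $\cA(E)$, and fix $0<\eps<1/2$ with $\gamma\eps^2<\delta$. The first
lemma is a soft form of the lower bound in \cite[Section 4]{JK2}.

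\begin{lemma}\label{lem:det}
For all large $n$ there are points $z_1,\dots,z_n$, not necessarily distinct,
such that
\begin{equation}\label{eq:det}
 \log|P_n(y)|\ge n(L-\eps)-\sum_{i=1}^n\log^+\frac{\eps^2}{\|y-z_i\|}
 \qquad\text{for all }y.
\end{equation}
\end{lemma}

\begin{proof}
Each branch equals $-\infty$ far to the left and $+\infty$ far to the right.
So the \emph{crossing} $z_i=\inf\{y:\Lambda_i(y)\ge E\}$ is finite. Since
$J(y+1)=J(y)+n$, we have $\Lambda_{i+n}(y)=\Lambda_i(y+1)$, and hence
$z_{i+n}=z_i-1$.

Suppose that $|\Lambda_i(y)-E|<\delta$. Strictly between $z_i$ and $y$, the
values of $\Lambda_i$ lie between $E$ and $\Lambda_i(y)$, so
$\Lambda_i'\ge\gamma$ almost everywhere there. The increment of a
nondecreasing function is at least the integral of its derivative. Therefore
$|\Lambda_i(y)-E|\ge\gamma|y-z_i|$.

With $\sigma=\gamma\eps^2$, it follows that
\[
 \log|P_n(y)|
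 =\sum_{i=1}^n\Bigl(h_\sigma(E_i(y))-\log^+\frac{\sigma}{|E_i(y)-E|}\Bigr)
 \ge\sum_{i=1}^nh_\sigma(E_i(y))-\sum_{i\in\Z}\log^+\frac{\eps^2}{|y-z_i|}.
\]
For large $n$, the first sum on the right is at least $n(L-\eps)$ by
Lemma~\ref{lem:uniform}. The second is the sum in \eqref{eq:det}, because
$z_{i+n}=z_i-1$ and $\eps^2<1/2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:regular}]
Let $k$ be large, and apply Lemma~\ref{lem:det} with
$n=\lfloor d(1-\eps)q\rfloor$. As $\rho$ runs through the $q$ given integers,
the points $y_\rho=x+\rho\alpha\in\T$ are $\frac1{2q}$-separated by
\eqref{eq:cf}. So the open arcs $I_\rho$ with center $y_\rho$ and radius
$\frac1{4q}$ are disjoint. We measure the effect of the crossings outside
$I_\rho$ by
\[
 w_\rho=\sum_{1\le i\le n,\ z_i\notin I_\rho}
 \log^+\frac{2\eps^2}{\|y_\rho-z_i\|}.
\]
Fix $i$, and consider the points $y_\rho$ with $z_i\notin I_\rho$. On either
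side of $z_i$, the $r$-th of them is at distance at least $r/(4q)$. Since
$\sum_{r\ge1}\log^+(M/r)\le\int_0^M\log(M/r)\,dr=M$ for $M>0$,
\[
 \sum_\rho w_\rho\le2n\sum_{r\ge1}\log^+\frac{8\eps^2q}{r}
 \le16\eps^2qn\le32\eps^2q^2.
\]
At most $n/d\le(1-\eps)q$ arcs contain $d$ or more of $z_1,\dots,z_n$, counted
with multiplicity. At least $\eps q$ arcs remain. Hence there is $\rho$ such
that
\[
 \text{$I_\rho$ contains at most $d-1$ crossings}\qquad\text{and}\qquad
 w_\rho\le32\eps q.
\]

Now consider the phases $y=y_\rho+jq\alpha$ with $|j|\le q'/(8q)$. By
\eqref{eq:cf}, they lie within $\frac1{8q}$ of $y_\rho$ and are
$\frac1{2q'}$-separated. If $z_i\notin I_\rho$, then
$\|y-z_i\|\ge\frac12\|y_\rho-z_i\|$. These crossings therefore contribute at
most $w_\rho$ to the sum in \eqref{eq:det}. If $d=2$, there may also be one
crossing in $I_\rho$. With at most one exception, our phases are at distance
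at least $\frac1{4q'}$ from it, and then it contributes at most
$\log^+(4\eps^2q')\le\log q'$.

Thus, with at most $d-1$ exceptions,
\[
 \log\|T_{dq}(y)\|\ge\log|P_n(y)|-K(dq-n)\ge dqL-(d-1)\log q'-C\eps q.
\]
Here we used \eqref{eq:TP} and $dq-n\le2\eps q+1\le3\eps q$, and $C$ depends
only on $K$. This holds for every small $\eps$ once $k$ is large, uniformly in
$x$ and in the given integers. The lemma follows.
\end{proof}

\section{Absence of eigenvalues below the threshold}\label{app:gordon}

\begin{lemma}[cf.\ \cite{Gor,AYZ,JK3}]\label{lem:gordon}
Let $f$ have bounded variation on $\T$. For almost every $x$, the operator
$H(x)$ has no eigenvalue $E$ with $L(E)<\beta$.
\end{lemma}

\begin{proof}
Let
\[
 S_k(x)=\sum_{j=-q}^{q-1}|f(x+(j+q)\alpha)-f(x+j\alpha)|.
\]
Since $\int_0^1|f(y+t)-f(y)|\,dy\le\|t\|\Var f$, we have
$\int_0^1S_k\le2q\Var f/q'$. The series $\sum_k1/q_k$ converges. By Markov's
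inequality and the Borel--Cantelli lemma, almost every $x$ satisfies
$S_k(x)\le q^2/q'$ for all large $k$. This condition does not involve $E$.

Fix such an $x$, and suppose that $\psi\in\ell^2(\Z)$ is an eigenfunction with
$L(E)<\beta$. Put $B=T(0,q)$, $B_+=T(q,2q)$ and $B_-=T(-q,0)$. Telescoping and
\eqref{eq:upper} give
\[
 \|B_\pm-B\|\le S_k(x)\,e^{Lq+o(q)}\le e^{Lq+o(q)}/q'.
\]
This tends to zero along a subsequence of $k$, to which we now restrict. The
determinants equal one, so $\|B_-^{-1}-B^{-1}\|=\|B_--B\|\to0$ as well.

Let $v=\Psi(0)\ne0$. The vectors $Bv=\Psi(q)$, $B_-^{-1}v=\Psi(-q)$ and
$B_+Bv=\Psi(2q)$ tend to zero. Hence so do $B^{-1}v$ and $B^2v$. By the
Cayley--Hamilton theorem, $(\tr B)v=Bv+B^{-1}v\to0$, so $\tr B\to0$. Then
$v=(\tr B)Bv-B^2v\to0$, a contradiction.
\end{proof}

\end{document}
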